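\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{A Short Proof for Latin Young Diagrams with Three Row Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Young diagram is \emph{Latin} if each row can be filled with the numbers from $1$ to its length so that no column has a repeated entry. It is \emph{wide} if every diagram made from some of its rows dominates its own conjugate. Chow and Taylor conjectured that wide diagrams are Latin, and Allsop, Kotlar and Wanless proved this when there are three distinct row lengths. We give a short proof of their theorem. It combines one exchange argument with one counting argument, and the only result that it quotes is K\H{o}nig's edge-colouring theorem. The same tools recover their characterisation of Latin diagrams by allocations.
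\end{abstract}

\section{Introduction}\label{sec:intro}

A Young diagram is a left-justified array of cells whose row lengths weakly decrease from top to bottom. Its conjugate is obtained by interchanging rows and columns. One diagram \emph{dominates} another of the same size if, for every $k$, its top $k$ rows contain at least as many cells as the top $k$ rows of the other. By a \emph{subdiagram} we mean a diagram obtained by deleting some rows, possibly none. We write $[n]=\{1,\ldots,n\}$.

\begin{definition}
A Young diagram is \emph{wide} if each of its subdiagrams dominates its own conjugate. A \emph{filling} places a permutation of $[\ell]$ in each row of length $\ell$. A filling is \emph{Latin} if no column contains a symbol twice, and a diagram is \emph{Latin} if it has such a filling.
\end{definition}

Latin diagrams are known to be wide. The converse is the free matroid case of the Wide Partition Conjecture of Chow and Taylor, which was motivated by Rota's basis conjecture and appears in a paper of Chow, Fan, Goemans and Vondr\'ak \cite{CFGV}.

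\begin{conjecture}\label{conj:wpc}
If a Young diagram is wide, then it has a Latin filling.
\end{conjecture}

Chow et al.\ settled the case of two distinct row lengths, and some special cases with three or four. Allsop, Kotlar and Wanless \cite{AKW} then settled all diagrams with three. Our purpose is to give a short proof of the resulting theorem.

\begin{theorem}\label{thm:three}
Every wide Young diagram with at most three distinct row lengths is Latin.
\end{theorem}

The proof in \cite{AKW} uses Hilton's theorem on outline rectangles \cite{Hilton} to reduce the problem to finding an \emph{allocation}. This is an integer solution of a system of linear inequalities, here in five unknowns, and it is found by a long case analysis. We aim for a weaker target: a filling in which no column has more than $\ell$ entries from $[\ell]$, for each row length $\ell$. An exchange argument makes any such filling Latin. With three row lengths, reaching this target comes down to choosing disjoint subsets of prescribed sizes from two sets, and wideness shows that the two sets and their union are large enough.

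This last construction is our contribution. The idea of the weaker target belongs to Chow et al.\ \cite{CFGV}, as we explain in Section~\ref{sec:fillings}, but we prove everything that we need apart from K\H{o}nig's theorem.

There has also been progress in other directions. Aharoni et al.\ \cite{ABGK} proved a covering version of Conjecture~\ref{conj:wpc}, Chow and Tiefenbruck \cite{CT} studied its extension to arbitrary shapes, and Daugherty et al.\ \cite{DFH} verified it for several families in which the number of row lengths is unbounded.

Section~\ref{sec:wide} puts wideness in a convenient form. In Section~\ref{sec:fillings} we prove two lemmas on fillings, and deduce in passing the allocation theorem of \cite{AKW}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and Section~\ref{sec:discussion} comments on the general case.

\section{Restating wideness}\label{sec:wide}

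Suppose that a subdiagram of a wide diagram has row lengths $\ell_1,\ell_2,\ldots$ and column lengths $h_1,h_2,\ldots$\,. For every positive integer $k$,
\begin{equation}\label{e:wide}
\sum_j\min(h_j,k)\ \ge\ \sum_i\min(\ell_i,k),
\end{equation}
since the left side counts the cells in the top $k$ rows and the right side counts the cells in the leftmost $k$ columns. Taking $k=1$ shows that a wide diagram has at most $\ell$ rows of length at most $\ell$, for every $\ell$.

\section{Admissible fillings and allocations}\label{sec:fillings}

In this section the number of row lengths is arbitrary. Entries of a column are always counted with multiplicity.

\begin{definition}
A filling of a Young diagram $Y$ is \emph{admissible} if, for every row length $\ell$ of $Y$, each column has at most $\ell$ entries from $[\ell]$.
\end{definition}

Chow et al.\ \cite{CFGV} call a filling \emph{weakly Latin} if this bound holds for every positive integer $\ell$, and they deduce from Galvin's theorem \cite{Galvin} that a diagram with such a filling is Latin. As we recall it, their treatment of network flows also contains a version, phrased in terms of chains of $k$-stable sets, that involves only the distinct row lengths. So the next lemma should be regarded as theirs. We prove it directly, by the standard method of switching along an alternating trail.

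\begin{lemma}\label{l:repair}
A Young diagram that has an admissible filling is Latin.
\end{lemma}

\begin{proof}
A \emph{clash} is a pair of cells that lie in the same column and hold the same symbol. Take an admissible filling with as few clashes as possible, and suppose that column $j$ contains the symbol $\sigma$ at least twice. Let $\ell$ be the least row length with $\ell\ge\sigma$. Column $j$ has at most $\ell$ entries from $[\ell]$, two of which are equal, so some symbol of $[\ell]$ is missing from it. Let $\tau$ be the largest such symbol.

Every row that contains $\sigma$ has length at least $\ell$, and so contains $\tau$. For each such row, draw an arc from the column of its $\sigma$ to the column of its $\tau$. Some arcs leave $j$ and none enter it, so a maximal directed trail from $j$ ends at a column $j'\ne j$ whose indegree exceeds its outdegree. Thus column $j'$ has more copies of $\tau$ than of $\sigma$. Interchange $\sigma$ and $\tau$ in every row whose arc is on the trail. The net effect on the contents of the columns is that $j$ trades one $\sigma$ for a $\tau$, and $j'$ trades one $\tau$ for a $\sigma$. The number of clashes falls in column $j$ and does not rise in column $j'$.

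To reach a contradiction, we check that the new filling is admissible. Let $k$ be a row length. If $k\ge\sigma$ then $k\ge\ell\ge\tau$. Hence $[k]$ contains both or neither of $\sigma$ and $\tau$, and no count changes, unless $\tau\le k<\sigma$. In that case only column $j$ gains an entry from $[k]$. This column still has at most $\ell$ entries from $[\ell]$. These include each of $k+1,\ldots,\ell$, by the choice of $\tau$ and because $\sigma$ was repeated. So at most $k$ of them lie in $[k]$.
\end{proof}

We will build admissible fillings one rectangle at a time. We use K\H{o}nig's theorem \cite{Konig}, which states that the edges of a bipartite multigraph of maximum degree at most $d$ can be partitioned into $d$ matchings. Separating merged rows by an edge colouring is a standard device, which also underlies \cite{Hilton}.

\begin{lemma}\label{l:rect}
Let $S_1,\ldots,S_m$ partition $[\ell]$. For $j\in[\ell]$ and $k\in[m]$, let $n_{jk}$ be nonnegative integers such that $\sum_k n_{jk}=e$ for all $j$ and $\sum_j n_{jk}=e|S_k|$ for all $k$. Then the diagram with $e$ rows of length $\ell$ has a filling in which column $j$ has exactly $n_{jk}$ entries from $S_k$, for all $j$ and $k$.
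\end{lemma}

\begin{proof}
Take $e$ copies of each symbol and deal them out so that column $j$ receives $n_{jk}$ from $S_k$. Joining each column to the symbols that it receives gives an $e$-regular bipartite multigraph. Partition its edges into $e$ perfect matchings, and use one matching for each row.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:three}. It shows that our two lemmas also give the other main result of \cite{AKW}. Let $Y$ have $e_i$ rows of length $a_i$ for $i\in[m]$, where $0=a_0<a_1<\cdots<a_m$. Put $S_i=[a_i]\setminus[a_{i-1}]$ and $b_i=|S_i|$. An \emph{allocation} is a family of nonnegative integers $z_{ijk}$, indexed by $1\le j,k\le i\le m$, such that
\[
\sum_k z_{ijk}=e_ib_j,\qquad \sum_j z_{ijk}=e_ib_k,\qquad \sum_i z_{ijk}\le b_jb_k.
\]

\begin{theorem}[\cite{AKW}]\label{thm:alloc}
The Latin Young diagrams are exactly those that have an allocation.
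\end{theorem}

\begin{proof}
Given a Latin filling, let $z_{ijk}$ count the entries from $S_k$ that lie in a row of length $a_i$ and a column indexed by $S_j$. This is an allocation.

Conversely, take an allocation and fix $j$. Form a bipartite multigraph on the rows of length at least $a_j$ and the symbols, with $z_{ijk}$ edges between the rows of length $a_i$ and $S_k$. By the first and third conditions, we can choose the ends of the edges so that each of these rows has degree $b_j$ and each symbol has degree at most $b_j$. Partition the edges into $b_j$ matchings $M_h$, one for each column $h\in S_j$. Let $n^{(i)}_{hk}$ count the edges of $M_h$ between the rows of length $a_i$ and $S_k$. Then $\sum_k n^{(i)}_{hk}=e_i$ for $i\ge j$, and $\sum_i n^{(i)}_{hk}\le b_k$. Once this is done for every $j$, the second condition gives $\sum_h n^{(i)}_{hk}=e_ib_k$ for $k\le i$. So we may fill the rows of each length by Lemma~\ref{l:rect}. Every column receives at most $b_k$ entries from each $S_k$, so Lemma~\ref{l:repair} applies.
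\end{proof}

\section{Young diagrams with at most three row lengths}\label{sec:three}

Let $Y$ be a wide diagram with $p$ \emph{short} rows of length $a$, $q$ \emph{middle} rows of length $b$ and $r$ \emph{long} rows of length $c$, where $0<a<b<c$ and $p,q,r\ge0$. By Section~\ref{sec:wide},
\[
p\le a,\qquad p+q\le b,\qquad p+q+r\le c.
\]
All sums below are over the columns $j\in[c]$. Let $p_j$ and $q_j$ be the numbers of short and middle rows that meet column $j$, and define the nonnegative integers
\[
s_j=a-p_j,\qquad t_j=\min(r,\ b-p_j-q_j).
\]
In column $j$ of an admissible filling, $s_j$ is the room that the middle and long rows share for entries from $[a]$, and $t_j$ is the room that the long rows have for entries from $[b]$.

Apply \eqref{e:wide} with $k=a$ to the short rows together with the middle rows, the long rows, or both. After subtracting $\sum p_j=ap$ from each side, we have
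\begin{equation}\label{e:a}
\sum\min(q_j,s_j)\ge aq,\qquad \sum\min(r,s_j)\ge ar,\qquad \sum\min(q_j+r,s_j)\ge aq+ar.
\end{equation}
Similarly, applying \eqref{e:wide} with $k=b$ to $Y$ and subtracting $\sum(p_j+q_j)=ap+bq$ gives
\begin{equation}\label{e:b}
\sum t_j\ge br.
\end{equation}
The key point is that $r$ may be lowered to $t_j$ on the left sides of \eqref{e:a}.

\begin{claim}\label{cl:room}
We have $\sum\min(t_j,s_j)\ge ar$ and $\sum\min(q_j+t_j,s_j)\ge aq+ar$.
\end{claim}

\begin{proof}
Since $q_j+t_j=\min(q_j+r,\,b-p_j)$ and $b-p_j\ge s_j$, the second sum equals the last sum in \eqref{e:a}. If $q\le b-a$, then $b-p_j-q_j\ge s_j$, so the first sum likewise equals the middle sum in \eqref{e:a}.

Suppose that $q>b-a$. For $j\le b$ we have $t_j\le b-p_j-q<s_j$, and for $j>b$ we have $t_j\le b$ and $s_j=a$. Either way, $\min(t_j,s_j)\ge\frac abt_j$. Now sum over $j$ and use \eqref{e:b}.
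\end{proof}

\begin{claim}\label{cl:share}
There are integers $0\le u_j\le q_j$ and $0\le x_j\le t_j$ such that $u_j+x_j\le s_j$ for all $j$, $\sum u_j=aq$ and $\sum x_j=ar$.
\end{claim}

\begin{proof}
For each column $j$, lay out a line of $s_j$ tokens. Let $A$ consist of the first $\min(q_j,s_j)$ tokens of each line, and let $B$ consist of the last $\min(t_j,s_j)$. Then $A\cup B$ has $\min(q_j+t_j,s_j)$ tokens in line $j$. By \eqref{e:a} and Claim~\ref{cl:room},
\[
|A|\ge aq,\qquad |B|\ge ar,\qquad |A\cup B|\ge aq+ar.
\]
These are Hall's conditions for two sets. Choose $aq$ tokens from $A$, using those outside $B$ first. Either $B$ is untouched or every remaining token of $A\cup B$ lies in $B$, so we can choose $ar$ further tokens from $B$. Let $u_j$ and $x_j$ be the numbers of tokens taken from line $j$ in the first and second choices, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
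Take $u_j$ and $x_j$ from Claim~\ref{cl:share}. Since $\sum x_j\le br\le\sum t_j$ by \eqref{e:b}, there are integers $y_j$ with $x_j\le y_j\le t_j$ and $\sum y_j=br$. Fill the short rows arbitrarily, and use Lemma~\ref{l:rect} to fill the middle rows and the long rows so that column $j$ receives the following numbers of entries.
\[
\begin{array}{l|ccc}
 & \text{from }[a] & \text{from }[b]\setminus[a] & \text{from }[c]\setminus[b]\\ \hline
\text{middle rows }(j\le b) & u_j & q-u_j & 0\\
\text{long rows }(j\le c) & x_j & y_j-x_j & r-y_j
\end{array}
\]
As $u_j=0$ for $j>b$, the totals over $j$ are $aq$ and $(b-a)q$ for the middle rows, and $ar$, $(b-a)r$ and $(c-b)r$ for the long rows, as the lemma requires.

Column $j$ now has $p_j+u_j+x_j\le p_j+s_j=a$ entries from $[a]$. It has $p_j+q_j+y_j\le p_j+q_j+t_j\le b$ entries from $[b]$, and at most $p+q+r\le c$ entries in all. The filling is therefore admissible, and $Y$ is Latin by Lemma~\ref{l:repair}.
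\end{proof}

\section{Discussion: more than three row lengths}\label{sec:discussion}

For any number of row lengths $a_1<\cdots<a_m$, Lemmas~\ref{l:repair} and~\ref{l:rect} reduce Conjecture~\ref{conj:wpc} to deciding how many entries from $[a_k]$ the rows of length $a_i$ should put in each column, for $k<i$. Choices for different $k$ interact only through the requirement that these numbers weakly increase with $k$. When $m=3$, the only such requirement is $x_j\le y_j$. Nothing competes with $y_j$ for room, so we could replace it by the fixed bound $x_j\le t_j$ and choose $y_j$ last. When $m\ge4$, rows of at least two lengths compete for the spare room for entries from $[a_2]$, and our argument does not apply as it stands.

\end{document}
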